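\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\js}{\mathrm{js}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Closed 3-braids and the Jones slopes of 2-fusion knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and van der Veen computed the Jones slopes of the 2-fusion knots
by piecewise quadratic integer programming on a polygon. We give a short proof
of their formula. We view the knots as closed 3-braids and write the colored
Jones polynomial as a single sum of traces of products of two triangular
matrices. One congruence for these traces gives the degree of every term and
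also controls cancellation. The same argument yields the Jones slope of every
knot of braid index three.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}
\label{sec.intro}

\subsection{The Slope Conjecture}

Let $J_{K,n}(q)$ be the colored Jones polynomial of a knot $K$, and let
$\delta_K(n)$ be the highest power of $q$ in it. Our normalization gives $1$
for the unknot, and $J_{K,1}(q)=q+q^3-q^4$ for the right-handed trefoil. For
large $n$ the function $\delta_K$ is a quadratic quasi-polynomial~\cite{Ga2}.
The values taken by its coefficient of $n^2$ are the {\em Jones slopes} of $K$,
and the Slope Conjecture~\cite{Ga1} predicts that four times each of them is a
boundary slope of $K$. To say that $K$ has a single Jones slope $\js_K$ is to
say that
$$
\delta_K(n)=\js_K\, n^2+O(n).
$$
The basic example is the torus knot $T(a,b)$ with $a\geq 2$. By Morton's
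formula~\cite{Mo}, it has the single Jones slope
\begin{equation}
\label{eq.torus}
\js_{T(a,b)}=\frac{ab}{4} \quad \text{if } b\geq 2, \qquad\qquad
\js_{T(a,b)}=0 \quad \text{if } b\leq 1;
\end{equation}
see~\cite[Sec.4.8]{Ga1}, where slopes are normalized to be twice ours.

\subsection{2-fusion knots}

Let $\sigma_1,\sigma_2$ be the positive generators of the braid group $B_3$,
and let $\Delta=\sigma_1\sigma_2\sigma_1$. For integers $m_1,m_2$, the
{\em 2-fusion knot} $K(m_1,m_2)$ is the closure of
\begin{equation}
\label{eq.braid}
\sigma_2\,\sigma_1^{2m_1+1}\,\Delta^{2m_2}.
\end{equation}
In~\cite{GV} these knots are introduced by two Dehn fillings, which insert the
$m_1$ full twists on two strands and the $m_2$ full twists on three strands;
the braid form appears in~\cite[Sec.5.3]{GV}. For instance, $K(2,1)$ is the
$(-2,3,7)$ pretzel knot.

\subsection{Jones slopes and state sums}
\label{sub.earlier}

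Garoufalidis and van der Veen~\cite{GV} found the Jones slopes of all 2-fusion
knots. Together with~\cite{DG}, this proved the Slope Conjecture for $m_1>1$,
$m_2>0$, and their computation was later applied to cables by Kalfagianni and
Tran~\cite{KT}. Their proof, the only one we know of, starts from a double sum
of quantum $6j$-symbols. The degree of the summand is a piecewise quadratic
function on a polygon divided into three regions, and it is maximized over
lattice points case by case. In one sector the top terms can cancel, and what
survives has to be compared with the other paired terms, the unpaired terms and
the terms off the relevant edge of the polygon. Cancellation of this kind is
studied further in~\cite{LV}.

We also maximize the degree of a summand, but we use a different sum. Apart
from torus knots, the braid~\eqref{eq.braid} is conjugate to a power of
$\Delta^2$ times a word in $\sigma_1$ and $\sigma_2^{-1}$. On each
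representation of $B_3$ that contributes to $J_{K,n}$, the element $\Delta^2$
is a scalar. After rescaling, $\sigma_1$ and $\sigma_2^{-1}$ become matrices
over $\BZ[q^{-1}]$ that reduce modulo $q^{-1}$ to rank one idempotents with a
common kernel. So the leading term of the trace of the word can be read off at
once. No $6j$-symbols occur, and the optimization has one variable.

The ingredients have a history. Expanding $J_{K,n}$ in traces is the method
of Rosso and Jones~\cite{RJ}. For $n=1$ it reduces to Birman's formula for
closed 3-braids~\cite{Bi}, and the number $\tau$ of Lemma~\ref{lem.trace} is
known to be related to the extreme coefficients of their Jones
polynomials~\cite{FKP1}. Lemma~\ref{lem.skein} is the colored skein relation of
Yamada~\cite{Ya} and Hajij~\cite{Ha}, with unequal colors. The matrices of
Lemma~\ref{lem.matrices} are of the $q$-Pascal type studied by Albeverio and
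Kosyak~\cite{AK}, following Tuba and Wenzl~\cite{TW}. The idea of pairing
terms symmetrically about the maximum, used in Section~\ref{sub.case3}, comes
from~\cite[Sec.3.4]{GV}.

\subsection{Our results}

We give a new proof of the following theorem.

\begin{theorem}[{\cite[Thm.1.1]{GV}}]
\label{thm.1}
For all integers $m_1,m_2$, the knot $K(m_1,m_2)$ has a single Jones slope
$\js(m_1,m_2)$. We have $\js(1,0)=\frac32$ and $\js(2,-1)=0$, and for all other
pairs
\begin{equation}
\label{eq.js}
\js(m_1,m_2)=
\begin{cases}
\frac{(m_1-1)^2}{4(m_1+m_2-1)}+\frac{3m_1+9m_2+3}{4}
& \text{if } m_1\geq 1,\ m_2\geq 0,\\[3pt]
\frac{m_1^2}{4(m_1+m_2+1)}+\frac{3m_1+9m_2+3}{4}
& \text{if } m_1\leq 0,\ m_2\geq -1-2m_1,\ m_2\geq 1,\\[3pt]
2m_2+\frac12
& \text{if } 0<m_2<-1-2m_1,\\[3pt]
0
& \text{if } m_2\leq 0,\ m_2\leq -\frac23 m_1,\\[3pt]
\frac{(2m_1+3m_2)^2}{4(m_1+m_2-\frac12)}
& \text{if } -\frac23 m_1<m_2\leq -1.
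\end{cases}
\end{equation}
\end{theorem}

It follows by substitution from a more general statement.

\begin{theorem}
\label{thm.2}
Let $d\in\BZ$, and let $w$ be a product, in any order, of $p\geq 1$ copies of
$\sigma_1$ and $r\geq 1$ copies of $\sigma_2^{-1}$. If the closure of
$\Delta^{2d}w$ is a knot $K$, then $K$ has a single Jones slope. It is $0$ when
$(d,p)=(0,1)$, and otherwise
\begin{equation}
\label{eq.js3}
\js_K=
\begin{cases}
\frac{(p+r)^2}{8(2d+p-r)}+\frac{9d}{4}+\frac{3(p-r)}{8}
& \text{if } d\geq r,\\[3pt]
2d+\frac p2 & \text{if } 0\leq d\leq r,\\[3pt]
\frac{(p+3d)^2}{2(p+2d)} & \text{if } -\frac p3\leq d\leq 0,\\[3pt]
0 & \text{if } d\leq -\frac p3.
\end{cases}
\end{equation}
\end{theorem}

The proofs rely only on~\eqref{eq.torus} and on the textbook properties of the
Jones--Wenzl idempotents recalled in Section~\ref{sub.state}.

\begin{remark}
By Murasugi's classification~\cite{Mu}, a 3-braid that closes to a knot is
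conjugate to a power of $\sigma_1\sigma_2$ or to a braid $\Delta^{2d}w$ as
above. So~\eqref{eq.torus} and~\eqref{eq.js3} give the Jones slope of every
knot of braid index at most three. To our knowledge this is new, although
besides the 2-fusion knots it includes other known cases, such as the adequate
ones~\cite{FKP2}.
\end{remark}

\section{The colored Jones polynomial of closed 3-braids}
\label{sec.cj}

\subsection{A sum of traces}
\label{sub.state}

We use Kauffman bracket skein theory over $\BQ(A)$, with
$$
q=A^{-4}, \qquad t=q^{-1}=A^4, \qquad
[a]=\frac{q^{a/2}-q^{-a/2}}{q^{1/2}-q^{-1/2}}.
$$
A positive braid crossing equals $A$ times its vertical smoothing plus $A^{-1}$
times its horizontal smoothing. In a product $xy$ the tangle $x$ lies above
$y$, and $1_a$ denotes $a$ vertical strands.

We call the Jones--Wenzl idempotent $f_a$ on $a$ strands a {\em clasp}. The
following facts are standard; see~\cite[Ch.13--14]{Li} and~\cite{KL}.
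\begin{itemize}
\item[(a)]
A clasp kills a {\em turnback}, that is, an arc joining two of its adjacent
points. Hence it absorbs a positive crossing of two adjacent strands with a
factor $A$. The difference $f_a-1_a$ is a combination of diagrams with
turnbacks at both ends, and $f_a$ is unchanged by reflection and by
$A\mapsto A^{-1}$.
\item[(b)]
The closure of $f_a$ equals $(-1)^a[a+1]$. A positive curl multiplies $f_a$ by
$\mu_a=(-1)^aA^{a(a+2)}$.
\item[(c)]
Let $H_c$ be the skein space of a rectangle with three clasps $f_n$ at the top
and one clasp $f_c$ at the bottom. Fusion gives
$f_n^{\otimes 3}=\sum_{c,j} x_{c,j}\,x_{c,j}^*$, where the $x_{c,j}$ form a
basis of $H_c$ and $x_{c,j}^*\,x_{c,j'}=\delta_{jj'}f_c$.
\end{itemize}
Here and below $n\geq 1$, and $c$ runs over the integers with $0\leq c\leq 3n$
and $c\equiv n \bmod 2$.

The group $B_3$ acts on $H_c$ by stacking the $n$-cable of a braid on top. If
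$\beta\in B_3$ has writhe $e$ and closes to a knot $K$, then
$(-1)^n[n+1]\mu_n^{e}J_{K,n}$ is by definition the bracket of the closed,
clasped $n$-cable of $\beta$. Inserting (c) and using (b), we get
\begin{equation}
\label{eq.traces}
[n+1]\,J_{K,n}=\mu_n^{-e}\sum_c\, [c+1]\,\tr(\beta\,|\,H_c).
\end{equation}
A curl on all $3n$ strands together is the cable of $\Delta^2$ with one curl on
each top clasp. It also slides down to the bottom clasp. Therefore
\begin{equation}
\label{eq.twist}
\Delta^2=\mu_c\,\mu_n^{-3} \qquad \text{on } H_c.
\end{equation}

The crossingless diagrams without loops or turnbacks form a basis of $H_c$.
They span by (a). They are independent because expanding the clasps in one of
them returns that diagram plus diagrams with turnbacks. To list them, number
the top clasps $1,2,3$ and the bottom clasp $4$, and put
$$
g=\frac{|c-n|}{2}, \qquad h=\min\Big\{n,\frac{n+c}{2}\Big\}, \qquad \ell=h-g.
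$$
Counting endpoints shows that the number of arcs from $2$ to $4$ minus the
number from $1$ to $3$ is $(c-n)/2$, and by planarity one of these two numbers
is zero. So the basis consists of the diagrams $D_0,\dots,D_\ell$ of
Figure~\ref{fig.basis}, where $D_i$ is determined by having $n-g-i$ arcs from
$1$ to $2$. The left-right reflection takes $D_i$ to $D_{\ell-i}$.

\begin{figure}[!htpb]
\begin{center}
\begin{tikzpicture}[font=\scriptsize]
\foreach \sh in {0,8}{
\begin{scope}[shift={(\sh,0)}]
\foreach \x/\lab in {0/1,2.6/2,5.2/3}{
\draw (\x-0.5,2.2) rectangle (\x+0.5,2.56);
\node at (\x,2.38) {\lab};}
\draw (2.1,-0.36) rectangle (3.1,0);
\node at (2.6,-0.18) {4};
\draw[thick] (0.3,2.2) .. controls (0.3,1.4) and (2.3,1.4) .. (2.3,2.2);
\draw[thick] (2.9,2.2) .. controls (2.9,1.4) and (4.9,1.4) .. (4.9,2.2);
\draw[thick] (-0.3,2.2) .. controls (-0.3,0.3) and (2.3,0.8) .. (2.3,0);
\draw[thick] (5.5,2.2) .. controls (5.5,0.3) and (2.9,0.8) .. (2.9,0);
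\node at (1.3,1.95) {$n-g-i$};
\end{scope}}
\draw[thick] (2.6,2.2) -- (2.6,0);
\node at (3.9,1.9) {$i$};
\node at (2.8,1.05) {$g$};
\node at (0.4,0.5) {$g+i$};
\node at (4.8,0.5) {$n-i$};
\draw[thick] (8,2.2) .. controls (8,0.6) and (13.2,0.6) .. (13.2,2.2);
\node at (11.9,1.9) {$g+i$};
\node at (10.6,1.22) {$g$};
\node at (8.6,0.55) {$i$};
\node at (12.8,0.5) {$c-i$};
\end{tikzpicture}
\caption{The diagram $D_i$ for $c\geq n$ (left) and $c\leq n$ (right). Each
curve stands for the indicated number of parallel arcs.}
\label{fig.basis}
\end{center}
\end{figure}

\subsection{The building blocks}
\label{sub.blocks}

Let $\chi_{a,b}$ be the positive braid in which $a$ parallel strands, running
from southwest to northeast, cross over $b$ parallel strands.

\begin{lemma}
\label{lem.skein}
Let $a,b\geq 1$, and suppose that each of the four ends of $\chi_{a,b}$ runs
into a clasp. Then
$$
\chi_{a,b}=A^{a+b-1}\chi'+A^{-(a+b-1)}\chi'',
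$$
where $\chi'$ is $\chi_{a-1,b-1}$ with a vertical arc added on each side, and
$\chi''$ is $\chi_{a-1,b-1}$ with a cup added above it and a cap below it.
\end{lemma}

\begin{proof}
Smooth the $a$ crossings on the rightmost under-strand. If two consecutive ones
are smoothed differently, an arc joins two adjacent over-strands. It slides to
the northeast or southwest clasp, and the term vanishes. If all smoothings are
vertical, we get $A^a\chi_{a,b-1}\otimes 1_1$. The northwest clasp then absorbs
the $b-1$ crossings on the leftmost over-strand, which leaves
$A^{a+b-1}\chi'$. The state in which all smoothings are horizontal is obtained
from this one by reflecting in the southwest-northeast diagonal and inverting
$A$.
\end{proof}

Put $\lambda_k=(-1)^{n-k}A^{2k(k+1)-n(n+2)}$, so that
$\lambda_k/\lambda_{k-1}=-t^k$. We rescale the generators and the basis of
$H_c$ by
$$
X=\lambda_g^{-1}\sigma_1, \qquad Y=\lambda_h\,\sigma_2^{-1}, \qquad
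e_i=A^{2(g+1)i}D_i,
$$
and we write $Le_i=e_{i-1}$ and $Re_i=e_{i+1}$, with $e_{-1}=e_{\ell+1}=0$.

\begin{lemma}
\label{lem.matrices}
For $0\leq i\leq \ell$ we have
$$
Xe_i=(-t^{g+1})^i\prod_{s=0}^{i-1}(t^s+L)\,e_i, \qquad
Ye_i=\prod_{s=0}^{i-1}(-t^{h-s})\prod_{s=0}^{\ell-i-1}(1+t^sR)\,e_i.
$$
\end{lemma}

\begin{proof}
Let $k=g+i$. The part of $D_i$ just below clasps $1$ and $2$ is a tangle $C$
made of $n-k$ nested cups with $k$ vertical strands on each side, and
$\sigma_1$ replaces $C$ by $\chi_{n,n}C$.

First we move the cups to the top. Let $\Delta_a$ be the positive half twist on
$a$ strands, so that $\Delta_{2a}=(\Delta_a\otimes\Delta_a)\chi_{a,a}$. A
central cup slides up through a half twist at the cost of one negative curl, so
$\Delta_{2n}C=(-A^{-3})^{n-k}C\Delta_{2k}$. Clasps $1$ and $2$ absorb
$\Delta_a\otimes\Delta_a$ with a factor $A^{a(a-1)}$, for $a=n$ on the left
side and for $a=k$ on the right side. Below these clasps we thus have
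$$
\chi_{n,n}\,C=\lambda_kA^{-k^2}\,C\,\chi_{k,k}.
$$

Next we remove $kg$ of the crossings of $\chi_{k,k}$. If $c\geq n$, the left
bundle and the first $g$ strands of the right bundle come from clasp $4$, which
absorbs the crossings between them and leaves $\chi_{k,i}$. If $c\leq n$, the
last $g$ strands of the left bundle and the right bundle come from clasp $3$,
which absorbs the crossings between them and leaves $\chi_{i,k}$. In both cases
the factor is $A^{kg}$, and the ends of the remaining crossing run, clockwise
from the northwest, into clasps $1,2,3,4$.

Finally we apply Lemma~\ref{lem.skein} with $\{a,b\}=\{g+s,s\}$ for
$s=i,i-1,\dots,1$. This produces basis diagrams. Choosing $\chi'$ every time
gives $D_i$, and each choice of $\chi''$ adds an arc from $1$ to $2$ and so
lowers the index by one. Since $\sum_{s=1}^i(g+2s-1)=ki$, the choice of $\chi'$
every time has total coefficient $\lambda_kA^{-k^2+kg+ki}=\lambda_k$. Since
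$D_{j-1}=A^{2(g+1)}LD_j$, choosing $\chi''$ instead at step $s$ contributes
$A^{-2(g+2s-1)}A^{2(g+1)}L=t^{1-s}L$. This proves the first of the formulas
$$
\sigma_1e_i=\lambda_{g+i}\prod_{s=0}^{i-1}(1+t^{-s}L)\,e_i, \qquad
\sigma_2^{-1}e_i=\lambda_{h-i}^{-1}\prod_{s=0}^{\ell-i-1}(1+t^{s}R)\,e_i.
$$
The second follows by left-right reflection combined with $A\mapsto A^{-1}$,
which exchanges $\sigma_1$ with $\sigma_2^{-1}$, $D_i$ with $D_{\ell-i}$, and
$L$ with $R$. Now use $\lambda_k/\lambda_{k-1}=-t^k$.
\end{proof}

\subsection{The leading terms of the summand}
\label{sub.summand}

Let $K,d,w,p,r$ be as in Theorem~\ref{thm.2}. Substitute $X$ for $\sigma_1$ and
$Y$ for $\sigma_2^{-1}$ in $w$, and let $u_c\in\BZ[t]$ be the trace of the
result on $H_c$. Let $\tau\geq 1$ be the number of letters $\sigma_1$ that are
followed by $\sigma_2^{-1}$ when $w$ is read cyclically.

\begin{lemma}
\label{lem.trace}
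If $g=h$, then $u_c=1$. If $g<h$, then
$$
u_c\equiv 1-\tau\,t^{g+1} \pmod{t^{g+2}}.
$$
\end{lemma}

\begin{proof}
If $g=h$, then $H_c$ is one-dimensional and $X=Y=1$. Otherwise
Lemma~\ref{lem.matrices} gives $X\equiv P-t^{g+1}N \bmod t^{g+2}$ and
$Y\equiv Y_0 \bmod t$, where
$$
P=\begin{pmatrix}1&0\\0&0\end{pmatrix}, \qquad
N=\begin{pmatrix}0&1\\0&1\end{pmatrix}, \qquad
Y_0=\begin{pmatrix}1&0\\1&0\end{pmatrix}
$$
act on the span of $e_0,e_1$ and kill the other $e_i$. Replace each $X$ by
$P-t^{g+1}N$ and expand modulo $t^{g+2}$. Terms with two or more factors $N$
vanish. The term without $N$ is a product of copies of $P$ and $Y$. It is lower
triangular with diagonal $(1,0,\dots,0)$, so its trace is $1$. In a term with
one $N$ we may replace $Y$ by $Y_0$ and rotate $N$ to the front. Any product of
copies of $P$ and $Y_0$ equals its first factor, and $\tr(NP)=0$,
$\tr(NY_0)=1$. So these terms add up to $-\tau t^{g+1}$.
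\end{proof}

The braid $\Delta^{2d}w$ has writhe $6d+p-r$, and $p\equiv r \bmod 2$ because
its permutation is a 3-cycle. We substitute~\eqref{eq.twist} and
$\tr(w\,|\,H_c)=\lambda_g^p\lambda_h^{-r}u_c$ in~\eqref{eq.traces}, and use
$$
\mu_c\,\mu_n^{-9}=q^{(9n(n+2)-c(c+2))/4}, \qquad
\lambda_k\,\mu_n^{-1}=(-1)^kq^{(n(n+2)-k(k+1))/2}.
$$
Since $(1-t)[a+1]=q^{a/2}(1-t^{a+1})$, the result is
\begin{equation}
\label{eq.sum}
(1-t^{n+1})\,J_{K,n}=q^{\kappa n(n+2)-n/2}\,\Sigma, \qquad
\Sigma=\sum_c(-1)^{p(g+h)}\,q^{Q(c)}\,(1-t^{c+1})\,u_c,
\end{equation}
where
$$
\kappa=\frac{9d}{4}+\frac{p-r}{2}, \qquad
Q(c)=\frac c2-\frac d4\,c(c+2)-\frac p2\,g(g+1)+\frac r2\,h(h+1).
$$
By Lemma~\ref{lem.trace}, the summand has leading term
$(-1)^{p(g+h)}q^{Q(c)}$. With $g,h$ evaluated at $c$, we also have
\begin{equation}
\label{eq.steps}
Q(c)-Q(c-2)=
\begin{cases}
1-dc+p(g+1)+rh & \text{if } 2\leq c\leq n,\\
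1-dc-pg & \text{if } c>n.
\end{cases}
\end{equation}

\section{Proof of Theorem \ref{thm.2}}
\label{sec.thm2}

If $(d,p)=(0,1)$, then $K=T(2,-r)$ and~\eqref{eq.torus} applies. Assume from
now on that $(d,p)\neq(0,1)$. We first show that
\begin{equation}
\label{eq.tight}
\deg_q\Sigma=\max_c Q(c)+O(n),
\end{equation}
and then evaluate the maximum.

\subsection{Case 1: $d\geq 0$}

Either $d\geq 1$ or $p\geq 2$, so the difference~\eqref{eq.steps} is negative
for $c>n$. Hence every maximizer of $Q$ has $c\leq n$. In this range $g+h=n$,
so the leading terms all have the same sign, and $\deg_q\Sigma=\max Q$.

\subsection{Case 2: $d\leq -p/3$}

Since $d<0$, the difference~\eqref{eq.steps} is positive for $c\leq n$. For
$c=n+2g>n$ it is at least $1-dc+3dg=1-d(n-g)>0$. So $c=3n$ is the only
maximizer, and $\deg_q\Sigma=\max Q$.

\subsection{Case 3: $-p/3<d<0$}
\label{sub.case3}

Put $M=p+2d$, so that $M>-d\geq 1$. By~\eqref{eq.steps}, $Q$ increases for
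$c\leq n$, and for $0\leq g\leq n$
$$
Q(n+2g)=Q_0-\frac M2(g-g_0)^2, \qquad g_0=\frac{1-dn}{M}-\frac12,
$$
with $Q_0$ independent of $g$. As $g_0/n\to -d/M\in(0,1)$, there is
$\epsilon>0$ such that the set $I=\{g\in\BZ: |g-g_0|\leq\epsilon n\}$ lies in
$\{1,\dots,n-1\}$ for all large $n$. For such $n$ we have
$\max Q\geq Q_0-M/8$, whereas every summand other than those with $c=n+2g$,
$g\in I$, has degree at most $Q_0-\epsilon^2n^2$. It is therefore enough to
prove~\eqref{eq.tight} for the sum over $I$. By Lemma~\ref{lem.trace}, this sum
is
\begin{equation}
\label{eq.window}
(-1)^{pn}\sum_{g\in I}(-1)^{pg}\,q^{Q(n+2g)}
\big(1-\tau t^{g+1}+O(t^{g+2})\big).
\end{equation}

If $p$ is even or $g_0\notin\frac12+\BZ$, the top terms do not cancel, and the
degree is $\max Q$. Otherwise the involution $g\mapsto 2g_0-g$ of $I$ preserves
$Q(n+2g)$ and reverses the sign $(-1)^{pg}$, so all the terms coming from the
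$1$ in~\eqref{eq.window} cancel. What is left of the $g$-th term has degree
exactly $Q(n+2g)-g-1$. This is a concave quadratic function of $g$ with vertex
$g_0-1/M$. Since $M\geq 2$, it has the unique integer maximizer
$g_0-\frac12$. So the degree is $\max Q-g_0-\frac12$, and~\eqref{eq.tight}
follows.

\subsection{The maximum}

Uniformly in $c$ we have $Q(c)=n^2\phi(c/n)+O(n)$, where
$$
\phi(x)=-\frac d4x^2-\frac p8(x-1)^2+\frac r8\big(1+\min\{x,1\}\big)^2,
\qquad 0\leq x\leq 3.
$$
The function $\phi$ is Lipschitz and the points $c/n$ have spacing $2/n$.
So~\eqref{eq.sum} and~\eqref{eq.tight} give
$$
\delta_K(n)=(\kappa+\max\phi)\,n^2+O(n).
$$
The derivative $\phi'$ runs linearly from $\frac{p+r}{4}$ to $\frac{r-d}{2}$ on
$[0,1]$, and from $-\frac d2$ to $-\frac{p+3d}{2}$ on $[1,3]$. In the four
ranges of~\eqref{eq.js3}, the maximum is therefore attained at
$$
x=\frac{p+r}{2d+p-r}, \qquad x=1, \qquad x=\frac{p}{p+2d}, \qquad x=3,
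$$
and it equals, respectively,
$$
\frac{(p+r)^2}{8(2d+p-r)}+\frac{r-p}{8}, \qquad \frac r2-\frac d4, \qquad
\frac{p^2}{8(p+2d)}+\frac r2-\frac p8, \qquad -\kappa.
$$
Adding $\kappa$ gives~\eqref{eq.js3}. \qed

\section{Proof of Theorem \ref{thm.1}}
\label{sec.thm1}

Suppose $m_1\geq 2$. Since $\Delta^2=\sigma_1^2\sigma_2\sigma_1^2\sigma_2$, we
have $\sigma_2=\Delta^2\sigma_1^{-2}\sigma_2^{-1}\sigma_1^{-2}$, and the
braid~\eqref{eq.braid} is conjugate to
$\Delta^{2(m_2+1)}\sigma_1^{2m_1-3}\sigma_2^{-1}$. Apply Theorem~\ref{thm.2}
with
$$
(d,p,r)=(m_2+1,\ 2m_1-3,\ 1).
$$
Here $p+3d=2m_1+3m_2$, and the exception $(d,p)=(0,1)$ is the pair $(2,-1)$.
Lines 1, 3 and 4 of~\eqref{eq.js3} cover all $m_2$, and they become lines 1, 5
and 4 of~\eqref{eq.js}.

Suppose $m_1\leq -1$. Conjugation by $\Delta$ exchanges $\sigma_1$ and
$\sigma_2$, so Theorem~\ref{thm.2} applies with
$$
(d,p,r)=(m_2,\ 1,\ -1-2m_1).
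$$
For $m_2\geq 1$, lines 1 and 2 of~\eqref{eq.js3} become lines 2 and 3
of~\eqref{eq.js}. The slope is $0$ for $m_2=0$, which is the exception, and
also for $m_2\leq -1$. This agrees with line 4.

Finally suppose $m_1\in\{0,1\}$. Since
$(\sigma_1\sigma_2)^2=\sigma_1^2\sigma_2\sigma_1$, the braid~\eqref{eq.braid}
is conjugate to $(\sigma_1\sigma_2)^b$ with $b=m_1+3m_2+1$, and the knot is
$T(3,b)$. By~\eqref{eq.torus} its slope is $(3m_1+9m_2+3)/4$ if $b\geq 2$, in
agreement with lines 1 and 2 of~\eqref{eq.js} and with $\js(1,0)=\frac32$. If
$b\leq 1$ the slope is $0$, in agreement with line 4. \qed

\appendix

\section{Sample values}

As a check on the conventions, consider $K(2,1)$, for which $d=2$ and
$w=\sigma_1\sigma_2^{-1}$. For $n=c=2$, Lemma~\ref{lem.matrices} gives
$$
X=\begin{pmatrix}1&-t&t^2\\0&-t&t^2+t^3\\0&0&t^3\end{pmatrix}, \qquad
Y=\begin{pmatrix}1&0&0\\1+t&-t^2&0\\t&-t^2&t^3\end{pmatrix}.
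$$
The data entering~\eqref{eq.sum} for $n=1,2$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|l|} \hline
$n$ & $c$ & $(g,h)$ & $Q(c)$ & $u_c$ \\ \hline
$1$ & $1$ & $(0,1)$ & $0$ & $1-t+t^2$ \\
    & $3$ & $(1,1)$ & $-6$ & $1$ \\ \hline
$2$ & $0$ & $(1,1)$ & $0$ & $1$ \\
    & $2$ & $(0,2)$ & $0$ & $1-t-t^2+2t^3-t^4-t^5+t^6$ \\
    & $4$ & $(1,2)$ & $-8$ & $1-t^2+t^4$ \\
    & $6$ & $(2,2)$ & $-21$ & $1$ \\ \hline
\end{tabular}
\end{center}
They give $J_{K(2,1),1}=q^5+q^7-q^{11}+q^{12}-q^{13}$ and
$$
(1+t+t^2)\,J_{K(2,1),2}
=q^{35}\big(2-t^2-t^6-t^9-t^{12}-t^{15}-t^{16}+t^{21}+t^{22}+\dots+t^{27}\big).
$$
Both agree with the table in~\cite[App.A]{GV}.

\begin{thebibliography}{FKP2}

\bibitem[AK]{AK}
S.~Albeverio and A.~Kosyak, \emph{$q$-Pascal's triangle and irreducible
representations of the braid group $B_3$ in arbitrary dimension},
arXiv:0803.2778.

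\bibitem[Bi]{Bi}
J.~S. Birman, \emph{On the Jones polynomial of closed 3-braids}, Invent. Math.
\textbf{81} (1985), 287--294.

\bibitem[DG]{DG}
N.~M. Dunfield and S.~Garoufalidis, \emph{Incompressibility criteria for
spun-normal surfaces}, Trans. Amer. Math. Soc. \textbf{364} (2012), 6109--6137.

\bibitem[FKP1]{FKP1}
D.~Futer, E.~Kalfagianni and J.~S. Purcell, \emph{Cusp areas of Farey manifolds
and applications to knot theory}, Int. Math. Res. Not. (2010), 4434--4497.

\bibitem[FKP2]{FKP2}
D.~Futer, E.~Kalfagianni and J.~S. Purcell, \emph{Slopes and colored Jones
polynomials of adequate knots}, Proc. Amer. Math. Soc. \textbf{139} (2011),
1889--1896.

\bibitem[Ga1]{Ga1}
S.~Garoufalidis, \emph{The Jones slopes of a knot}, Quantum Topol. \textbf{2}
(2011), 43--69.

\bibitem[Ga2]{Ga2}
S.~Garoufalidis, \emph{The degree of a $q$-holonomic sequence is a quadratic
quasi-polynomial}, Electron. J. Combin. \textbf{18} (2011), no.~2, Paper 4.

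\bibitem[GV]{GV}
S.~Garoufalidis and R.~van der Veen, \emph{Quadratic integer programming and
the Slope Conjecture}, New York J. Math. \textbf{22} (2016), 907--932.
arXiv:1405.5088.

\bibitem[Ha]{Ha}
M.~Hajij, \emph{The colored Kauffman skein relation and the head and tail of
the colored Jones polynomial}, arXiv:1401.4537.

\bibitem[KL]{KL}
L.~H. Kauffman and S.~L. Lins, \emph{Temperley--Lieb recoupling theory and
invariants of 3-manifolds}, Ann. of Math. Stud. 134, Princeton Univ. Press,
1994.

\bibitem[KT]{KT}
E.~Kalfagianni and A.~T. Tran, \emph{Knot cabling and the degree of the colored
Jones polynomial}, New York J. Math. \textbf{21} (2015), 905--941.

\bibitem[LV]{LV}
C.~R.~S. Lee and R.~van der Veen, \emph{Cancellations in the degree of the
colored Jones polynomial}, arXiv:2006.01303.

\bibitem[Li]{Li}
W.~B.~R. Lickorish, \emph{An introduction to knot theory}, Grad. Texts in Math.
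175, Springer, 1997.

\bibitem[Mo]{Mo}
H.~R. Morton, \emph{The coloured Jones function and Alexander polynomial for
torus knots}, Math. Proc. Cambridge Philos. Soc. \textbf{117} (1995), 129--135.

\bibitem[Mu]{Mu}
K.~Murasugi, \emph{On closed 3-braids}, Mem. Amer. Math. Soc. 151, 1974.

\bibitem[RJ]{RJ}
M.~Rosso and V.~Jones, \emph{On the invariants of torus knots derived from
quantum groups}, J. Knot Theory Ramifications \textbf{2} (1993), 97--112.

\bibitem[TW]{TW}
I.~Tuba and H.~Wenzl, \emph{Representations of the braid group $B_3$ and of
$\mathrm{SL}(2,\BZ)$}, Pacific J. Math. \textbf{197} (2001), 491--510.

\bibitem[Ya]{Ya}
S.~Yamada, \emph{A topological invariant of spatial regular graphs}, Knots 90
(Osaka, 1990), de Gruyter, 1992, 447--454.

\end{thebibliography}

\end{document}
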